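\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\re}{Re}
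\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Moduli of nearly $\Gt$ structures near a Sasaki--Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the infinitesimal nearly $\Gt$ deformations of every closed $7$-manifold with exactly two Killing spinors. They consist of Kodaira--Spencer classes and an eigenspace $\cB$ of primitive $(1,1)$-forms. If $\cB=0$, we prove that every nearby nearly $\Gt$ structure is Sasaki--Einstein, even in the presence of obstructions. This determines moduli spaces of nearly $\Gt$ structures of positive dimension. One connected component is the moduli space of cubic surfaces. There are also (non-simply connected) manifolds with exactly one Killing spinor whose deformations are unobstructed and whose moduli spaces have arbitrarily large dimension.
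\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected $7$-manifold. A positive $3$-form $\varphi$ on $M$, with metric $g$ and dual $4$-form $\psi=*\varphi$, is a \emph{nearly $\Gt$ structure} if
\begin{equation}\label{ng2}
d\varphi=4\psi .
\end{equation}
Such structures correspond to real Killing spinors \cite{BFGK}. They have $\Ric=6g$, and the cone over $M$ has holonomy in $\Spin(7)$. The \emph{type} of $\varphi$ is the dimension of the space of Killing spinors, for the spin structure and Killing constant defined by $\varphi$. Structures of type 2 are Sasaki--Einstein and those of type 3 are $3$-Sasakian. If $M$ is simply connected, types 1, 2 and 3 correspond to cones with holonomy $\Spin(7)$, $\SU(4)$ and $\mathrm{Sp}(2)$; see \cite{FKMS}.

\medskip\noindent
Alexandrov--Semmelmann \cite{AS} identified the space of infinitesimal deformations of $\varphi$ with
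\[
\cE(\varphi)=\{\gamma\in\Omega^3_{27}\mid *d\gamma=-4\gamma\}.
\]
Dwivedi--Singhal \cite{DS} and Nagy--Semmelmann \cite{NS1} asked when its elements integrate. Following Foscolo's work in dimension six \cite{Fos}, they found the second order obstruction and showed that it makes the normal homogeneous structure on the Aloff--Wallach space $X_{1,1}$ rigid. Nagy--Semmelmann \cite{NS2} then computed $\cE$ and the obstruction for all squashed $3$-Sasakian manifolds. The recent inhomogeneous example of Salamon--Singhal \cite{SS} is not obtained by deformation.

\medskip\noindent
Sasaki--Einstein metrics do come in families \cite{BGK}, and van Coevering \cite{vC} showed that transverse Kodaira--Spencer classes give infinitesimal deformations of Killing spinors. What has been missing is a converse, saying which nearly $\Gt$ structures lie near such a family. This is a question about holonomy, since a nearby structure might have only one Killing spinor. The number of parallel spinors on a closed manifold is constant under deformation \cite{Wang,AKWW}, but the number of Killing spinors can drop from three to two \cite{vC}. To our knowledge, no moduli space of nearly $\Gt$ structures of positive dimension has been determined, even locally.

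\medskip\noindent
In this paper we prove such a converse. Let $\varphi$ have type 2, with Reeb field $\xi$. Let $\cH$ be the space of transverse Kodaira--Spencer classes. Let $\cB$ be the space of coclosed primitive horizontal $(1,1)$-forms $b$ with $(\Delta_H-\cL_\xi^2)b=8b$; see Definition \ref{def:HB}. Our first result holds for regular, quasi-regular and irregular structures alike.

\medskip\noindent
{\bf Theorem \ref{thm:inf}.} \emph{For every nearly $\Gt$ structure of type 2 we have $\cE(\varphi)\cong\cH\oplus\cB$. An infinitesimal deformation with non-zero component in $\cB$ is not tangent to a curve of Sasaki--Einstein metrics.}

\medskip\noindent
The main theorem says that only $\cB$ can change the holonomy of the cone.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{If $\varphi$ has type 2 and $\cB=0$, then every nearly $\Gt$ structure sufficiently close to $\varphi$ is Sasaki--Einstein. Up to diffeomorphism these structures are parametrized by the zero set of a map from a ball in $\cH$ to the space of Killing potentials.}

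\medskip\noindent
The elements of $\cH$ are not assumed to be integrable, so the theorem does not follow from a dimension count. We build a family of approximate solutions on which Hitchin's functional \cite{Hit} can be evaluated exactly. We then show that a nearby solution which is not Sasaki--Einstein would have the wrong critical value.

\medskip\noindent
The hypothesis $\cB=0$ holds for the canonical circle bundle over $\bP^1\times S$, where $S$ is a K\"ahler--Einstein Fano surface. This leads to a global statement and to unobstructed structures of type 1.

\medskip\noindent
{\bf Theorem \ref{thm:component}.} \emph{For $1\le d\le4$ there is a closed simply connected $7$-manifold whose moduli space of nearly $\Gt$ structures has a connected component consisting exactly of the smooth del Pezzo surfaces of degree $d$, up to isomorphism and complex conjugation.}

\medskip\noindent
{\bf Theorem \ref{thm:type1}.} \emph{Let $n\in\{2,4,6,8\}$, or let $n$ be a positive integer with $n\equiv3 \pmod 4$. There is a closed nearly $\Gt$ manifold of type 1 with $\dim\cE=n$ all of whose infinitesimal deformations integrate. The nearly $\Gt$ metrics in its Ebin slice form a smooth $n$-manifold, and each is isometric to only finitely many others.}

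\medskip\noindent
We also prove that the three homogeneous structures of type 2 are rigid, that $\cB$ can have arbitrarily large dimension, and that a nearly $\Gt$ metric can be a limit of Einstein metrics with no Killing spinor.

\medskip\noindent
The manifolds in Theorem \ref{thm:type1} are quotients by antiholomorphic involutions, a device familiar from Joyce's work \cite{Joy}. They are not simply connected, and the restricted holonomy of their cones lies in $\SU(4)$. We do not decide whether a \emph{simply connected} structure of type 1 can be deformed. Proposition \ref{prop:B} gives explicit candidates for such families.

\medskip\noindent
Section \ref{sec:prelim} fixes conventions and states the results we quote. Section \ref{sec:inf} treats the linear problem and \S\ref{sec:moduli} the non-linear one. The examples are in \S\ref{sec:ex}.

\medskip\noindent
{\bf Note.} Decompositions of forms by Reeb charge, similar to the one in \S\ref{sec:inf}, are used in Kaluza--Klein spectroscopy \cite{ES}. Theorem \ref{thm:main} is related to the description of exactly marginal couplings in \cite{GKSTW}. We use no results from either paper.

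\section{Preliminaries on $\Gt$ and Sasakian geometry}\label{sec:prelim}

Closeness of tensors always refers to the $C^\infty$ topology. Let $\cK$ be the space of Killing fields $X$ with $\curl X=6X$, as in \cite{DS}. Its dimension is one less than the type. We use the following known facts.

\begin{proposition}\label{prop:known}
Let $(M,\varphi)$ be a closed nearly $\Gt$ manifold other than the round sphere.
\begin{enumerate}[(1)]
\item \textup{\cite[Theorem 3.5]{AS}} If $\dot\varphi$ solves the linearization of \eqref{ng2} and the induced variation $\dot g$ is divergence-free, then $\dot\varphi=X\ip\psi+\gamma$ with $X\in\cK$ and $\gamma\in\cE(\varphi)$. Every $\gamma\in\cE(\varphi)$ induces a trace-free, divergence-free variation of $g$.
\item \textup{\cite{Koi}, \cite[12.52]{Bes}} Every metric $g'$ close to $g$ with $\Ric(g')=6g'$ has the same volume as $g$.
\item \textup{\cite{Ebin}} Every metric close to $g$ can be moved into the slice $\{g'\mid\delta_gg'=0\}$ by a diffeomorphism close to the identity. This can be done smoothly in families and equivariantly under the isometries of $g$. Two metrics in the slice close to $g$ are isometric only through an isometry of $g$.
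\end{enumerate}
\end{proposition}

In (1) it is usual to assume also that $\tr\dot g=0$. This is automatic, because the linearized Einstein equation gives $\Delta\tr\dot g=6\tr\dot g$, while $\lambda_1\ge7$.

\subsection{Horizontal forms}

From now on $\varphi$ has type 2. Then $\cK=\bR\xi$ for a unit Killing field $\xi$, with dual $1$-form $\eta$. On $\ker\eta$ there is a complex structure $J$, a K\"ahler form $\omega=g(J\cdot,\cdot)$ and a $(3,0)$-form $\Omega$ such that
\begin{gather}
d\eta=2\omega,\qquad d\Omega=4i\,\eta\wedge\Omega,\qquad \re\Omega\wedge\im\Omega=\tfrac23\omega^3,\label{SE}\\
\varphi=\eta\wedge\omega+\re\Omega,\qquad \psi=\tfrac12\omega^2-\eta\wedge\im\Omega .\label{phi}
\end{gather}
The transverse metric is K\"ahler--Einstein with Einstein constant $8$; see \cite{BG}. An automorphism of $\varphi$ sends $(\eta,\Omega)$ either to itself or to $(-\eta,\bar\Omega)$.

A form is \emph{horizontal} if its contraction with $\xi$ vanishes. It has \emph{charge} $q$ if $\cL_\xi$ acts on it by $iq$, and it is \emph{basic} if it is horizontal of charge $0$. On horizontal forms write $d=d_H+\eta\wedge\cL_\xi$ and $d_H=\partial+\db$. Forms of fixed charge behave like forms with values in a line bundle. On $k$-forms of charge $q$ we have $d_H^2=-2iq\,\omega\wedge$ and the Bochner--Kodaira--Nakano identity
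\begin{equation}\label{BKN}
\Delta_H=\Delta_\partial+\Delta_{\db},\qquad \Delta_{\db}=\Delta_\partial+2q(k-3).
\end{equation}
The operator $\Delta_H-\cL_\xi^2$ is elliptic and commutes with $\cL_\xi$, so Hodge theory applies in each charge.

Let $\star$ be the horizontal Hodge star, so that $d_H^*=-\star d_H\star$. If $b$ is a primitive $(1,1)$-form, $a$ is a primitive $(2,1)$-form and $\alpha$ is a $(1,0)$-form, then
\begin{equation}\label{star}
\star b=-\omega\wedge b,\qquad \star a=ia,\qquad \star(\omega\wedge\alpha)=-i\,\omega\wedge\alpha .
\end{equation}
For any horizontal $3$-form $a$ and $2$-form $b$ we have $*(a+\eta\wedge b)=\star b-\eta\wedge\star a$.

\begin{definition}\label{def:HB}
We define three finite dimensional spaces.
\begin{itemize}
\item $\cH$ is the space of $\db$-harmonic horizontal $(2,1)$-forms of charge $4$.
\item $\cB$ is the space of real primitive horizontal $(1,1)$-forms $b$ with $d_H^*b=0$ and $(\Delta_H-\cL_\xi^2)b=8b$.
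\item $\Lambda$ is the space of real basic functions $F$ with $\Delta F=16F$.
\end{itemize}
\end{definition}

Contraction with $\Omega$ identifies $\cH$ with the space of harmonic basic Beltrami differentials. If $M$ is quasi-regular, with quotient orbifold $Z$, then $\cH\cong H^1(Z,T_Z)$. By Matsushima's theorem, $\Lambda$ is the space of Killing potentials of mean zero. In particular $\nabla F$ is transversally holomorphic for $F\in\Lambda$.

\begin{lemma}\label{lem:H}
A horizontal $(2,1)$-form $a$ of charge $4$ lies in $\cH$ if and only if it is primitive and $d_Ha=0$.
\end{lemma}

\begin{proof}
A closed primitive form is coclosed by \eqref{star}. Conversely, let $a\in\cH$. By \eqref{BKN} it is also $\partial$-harmonic, so $d_Ha=d_H\star a=0$. Write $a=a_0+\omega\wedge\alpha$ with $a_0$ primitive. Then \eqref{star} gives $\omega\wedge d_H\alpha=0$, so $d_H\alpha=0$. Hence $0=d_H^2\alpha=-8i\,\omega\wedge\alpha$.
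\end{proof}

\subsection{Spinors on the cone}

The cone $C=\bR_+\times M$ has K\"ahler form $\omega_C=r\,dr\wedge\eta+r^2\omega$ and holomorphic volume form $\Omega_C=r^3(dr+ir\eta)\wedge\Omega$. Its parallel positive spinors have an orthonormal basis $s_1,s_2$ with Cayley forms
\[
\Phi_1=\tfrac12\omega_C^2+\re\Omega_C=r^3dr\wedge\varphi+r^4\psi,\qquad \Phi_2=\tfrac12\omega_C^2-\re\Omega_C .
\]
The map $X\mapsto X\cdot s_1$ is an isometry from $TC$ to the negative spinor bundle, and $X\cdot s_1=\pm JX\cdot s_2$.

Self-dual $4$-forms act by zero on negative spinors. Their action on positive spinors identifies them with the trace-free symmetric endomorphisms. Under this identification:
\begin{itemize}
\item $\Phi_j$ is a fixed non-zero multiple of $8s_j\otimes s_j-1$;
\item $\Lambda^4_{27}$, defined by $\Phi_1$, is the annihilator of $s_1$;
\item the primitive $(2,2)$-forms are the annihilator of $s_1$ and $s_2$.
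\end{itemize}
For vectors $N,Y$, the Clifford relations show that $N^\flat\wedge(Y\ip\Phi_j)$ acts on positive spinors as $-\frac14(NY\Phi_j+\Phi_jYN)$. Take the trace against a self-dual form $\Psi$. Since $NY+YN$ is a scalar and $\Psi$ is trace-free, we obtain
\begin{equation}\label{pairing}
\langle\Psi,N^\flat\wedge(Y\ip\Phi_j)\rangle=c\,\langle\Psi\cdot s_j,\,N\cdot Y\cdot s_j\rangle
\end{equation}
for a universal constant $c\neq0$.

\section{Infinitesimal deformations}\label{sec:inf}

The key step is to show that $\cE(\varphi)$ only involves the $\SU(3)$-modules of dimensions $8$ and $12$ in $\Lambda^3_{27}$.

\begin{lemma}\label{lem:prim}
Every $\gamma\in\cE(\varphi)$ has the form $\gamma=a+\eta\wedge b$. Here $a$ and $b$ are horizontal and primitive, of types $(2,1)+(1,2)$ and $(1,1)$ respectively.
\end{lemma}

\begin{proof}
Consider the $4$-form $\Psi=r^{-5}dr\wedge\gamma+r^{-4}*\gamma$ on $C$. It is self-dual, and it is closed because $d\gamma=-4*\gamma$. It lies in $\Lambda^4_{27}$, so $\Psi\cdot s_1=0$. We will show that $\theta=\Psi\cdot s_2$ vanishes. Then $\Psi$ is a primitive $(2,2)$-form, which is equivalent to the claim.

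Since $\Psi$ is closed and coclosed and $s_2$ is parallel, $\theta$ lies in the kernel of the Dirac operator $D$. It is $r^{-8}$ times a radially parallel spinor. Recall that
\[
D=\partial_r\cdot\big(\nabla_{\partial_r}+r^{-1}(\tfrac72+A)\big),
\]
where $A$ is an operator on the link which anticommutes with $\partial_r\cdot$. Thus $A\theta=\frac92\theta$, and $v=r^9\partial_r\cdot\theta$ also satisfies $Dv=0$.

Write $v=X\cdot s_1$. Since $\langle\theta,s_1\rangle=\langle s_2,\Psi\cdot s_1\rangle=0$, the vector field $X$ is orthogonal to $\partial_r$. Its norm grows linearly, so $X^\flat=r^2x$ for a $1$-form $x$ on $M$. The equation $Dv=0$ says that $d^*X^\flat=0$ and $dX^\flat\cdot s_1=0$. It also gives $\nabla^*\nabla X=0$, because $C$ is Ricci-flat. On $M$ this means that $d^*x=0$ and $\Delta x=12x$. By Bochner's formula $x$ is a Killing form, so $X$ is a Killing field of $C$.

Now $\cL_Xs_1=\nabla_Xs_1-\frac14dX^\flat\cdot s_1=0$. The operator $\cL_X$ is skew on the $2$-dimensional space of parallel positive spinors, so $\cL_Xs_2=0$ as well. Hence $X$ preserves $\Omega_C$. For $Y=JX$, the form $Y\ip\Omega_C=iX\ip\Omega_C$ is therefore closed. The restriction of $\Psi$ to $M=\{r=1\}$ is the exact form $*\gamma$. Consequently
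\[
\int_M\Psi\wedge(Y\ip\Phi_1)-\int_M\Psi\wedge(Y\ip\Phi_2)=2\int_M\Psi\wedge(Y\ip\re\Omega_C)=0 .
\]
Apply \eqref{pairing} with $N=\partial_r$. The first integral vanishes since $\Psi\cdot s_1=0$. The second equals $\pm c\int_M\langle\theta,\partial_r\cdot v\rangle=\mp c\int_M|\theta|^2$. Hence $\theta=0$.
\end{proof}

\begin{theorem}\label{thm:inf}
Let $\varphi$ have type 2. The maps $a\mapsto\re a$ and $\gamma\mapsto\xi\ip\gamma$ give an exact sequence
\[
0\longrightarrow\cH\longrightarrow\cE(\varphi)\longrightarrow\cB\longrightarrow0 .
\]
The charges $q$ occurring in $\cB\otimes\bC$ satisfy $|q|\le2$. If $\gamma\in\cE(\varphi)$ and $\xi\ip\gamma\ne0$, then $\gamma$ is not tangent to a curve of Sasaki--Einstein metrics.
\end{theorem}

\begin{proof}
Every form $a+\eta\wedge b$ as in Lemma \ref{lem:prim} lies in $\Omega^3_{27}$. So $\cE(\varphi)$ is the space of all such forms with $d\gamma=-4*\gamma$. This space is preserved by $\cL_\xi$. After complexifying we may assume that $\gamma$ has charge $q$. Then
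\[
d\gamma=d_Ha+2\omega\wedge b+\eta\wedge(iqa-d_Hb),\qquad *\gamma=-\omega\wedge b-\eta\wedge\star a,
\]
and the equation becomes
\begin{equation}\label{system}
d_Ha=2\,\omega\wedge b,\qquad d_Hb=iqa-4\star a .
\end{equation}

Suppose that $b=0$ and $a\neq0$. By \eqref{star}, either $q=4$ and $a$ has type $(2,1)$, or $q=-4$ and $a$ has type $(1,2)$. Also $d_Ha=0$. By Lemma \ref{lem:H}, the kernel of $\gamma\mapsto b$ is $\re\cH$.

In general $d_Hb$ is primitive by \eqref{system}, so $d_H^*b=\star(\omega\wedge d_Hb)=0$. Applying $d_H$ to the second equation gives $d_H\star a=iq\,\omega\wedge b$. Hence
\[
d_H\star d_Hb=iq\,d_H\star a+4\,d_Ha=(8-q^2)\,\omega\wedge b .
\]
This says that $\Delta_Hb=(8-q^2)b$, so $b\in\cB\otimes\bC$.

Conversely, let $0\neq b\in\cB\otimes\bC$ have charge $q$. By \eqref{BKN},
\begin{equation}\label{charge}
\Delta_{\db}b=\tfrac12(4+q)(2-q)\,b,\qquad\Delta_\partial b=\tfrac12(4-q)(2+q)\,b,
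\end{equation}
so $|q|\le2$. Since $b$ is coclosed, $d_Hb$ is primitive. Put $a=(16-q^2)^{-1}(iq+4\star)d_Hb$. The second equation in \eqref{system} holds because $\star^2=-1$ on $3$-forms. The first holds because
\[
(16-q^2)\,d_Ha=\big(2q^2+4(8-q^2)\big)\,\omega\wedge b .
\]
This proves surjectivity.

Finally, let $h$ be the variation of $g$ induced by $\gamma\in\cE(\varphi)$, and suppose that it is tangent to a curve of Sasaki--Einstein metrics. Differentiating the Killing equation for the Reeb fields gives $\cL_\xi h=-\cL_{\dot\xi}\,g$. The left side is divergence-free, so both sides vanish. The anti-Hermitian part of $h$ is obtained by contracting $a^{2,1}$ with $\bar\Omega$, which lowers the charge by $4$. So $a^{2,1}$ has no component of charge $|q|\le2$, and neither does its conjugate. By \eqref{system} we get $d_Hb=0$. Since $8-q^2>0$, this forces $b=0$.
\end{proof}

\section{The local moduli space}\label{sec:moduli}

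\subsection{A family of approximate solutions}

We keep $\xi$ fixed and drop the last equation in \eqref{SE}. Call $(\eta',\Omega')$ a \emph{Sasakian pair} if the following conditions hold:
\begin{itemize}
\item $\eta'$ is a real $\xi$-invariant $1$-form with $\eta'(\xi)=1$;
\item $\Omega'$ is a nowhere zero horizontal $(3,0)$-form for some transverse complex structure, and $d\Omega'=4i\eta'\wedge\Omega'$;
\item $\omega'=\frac12d\eta'$ is a positive $(1,1)$-form.
\end{itemize}
The \emph{Ricci potential} of the pair is the basic function $F$ defined by $\re\Omega'\wedge\im\Omega'=\frac23e^{2F}\omega'^3$. The pair is Sasaki--Einstein when $F=0$.

\begin{proposition}\label{prop:family}
There is a smooth $\Aut(\varphi)$-equivariant family of Sasakian pairs $(\eta_z,\Omega_z)$, for $z$ in a ball around $0\in\cH$, with Ricci potentials $F_z\in\Lambda$ and
\[
\eta_z=\eta+O(|z|^2),\qquad\Omega_z=\Omega+z+O(|z|^2).
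\]
\end{proposition}

\begin{proof}
Contraction with $\Omega$ identifies basic $(0,k)$-forms with values in the transverse holomorphic tangent bundle with horizontal $(2,k)$-forms of charge $4$. By \eqref{BKN} there are no $\db$-harmonic $(2,2)$-forms of charge $4$. So Kuranishi's power series \cite{Kur}, formed with the Green operator in this charge, is unobstructed. It gives integrable basic Beltrami differentials $\mu_z$ with $\mu_z\ip\Omega=z+O(|z|^2)$. Then $\Omega^0_z=\exp(\mu_z)\ip\Omega$ is a $(3,0)$-form of charge $4$ for the corresponding transverse complex structure.

For a real basic function $f$ put $\Omega'=e^{4f}\Omega_z^0$. Take local coordinates $(t,w_1,w_2,w_3)$ with $\xi=\partial_t$ and with the $w_j$ transversally holomorphic. Then $\Omega'=e^{4it}k\,dw_1\wedge dw_2\wedge dw_3$ with $k$ basic. The form $\eta'=dt+\frac12\im(\db\log k)$ is the unique real $1$-form with $d\Omega'=4i\eta'\wedge\Omega'$, so it is globally defined. Differentiating this equation gives $\omega'\wedge\Omega'=0$, so $\omega'$ has type $(1,1)$. It is positive if $z$ and $f$ are small. We obtain a Sasakian pair, with Ricci potential $F(z,f)$.

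By Lemma \ref{lem:H} we have $dz=4i\eta\wedge z$, and $z\wedge\bar\Omega=0$ by type. Hence $\eta'-\eta$ and $F$ are $O(|z|^2)$ when $f=0$. At $z=0$ we have $\omega'=\omega-i\partial\db f$, so the derivative of $F$ in $f$ at the origin is $-\frac14(\Delta-16)$. Apply the implicit function theorem in H\"older spaces of basic functions. It gives a unique small $f_z\perp\Lambda$ with $F(z,f_z)\in\Lambda$, and $f_z=O(|z|^2)$. This function is smooth by elliptic regularity. Every step is equivariant.
\end{proof}

To a Sasakian pair $(\eta',\Omega')$ with Ricci potential $F$ we attach the forms
\begin{equation}\label{offshell}
\psi'=\tfrac12\omega'^2-\eta'\wedge\im\Omega',\qquad
\varphi'=e^{F}\eta'\wedge\omega'+e^{-F}\re\Omega',\qquad
\varphi^\natural=\eta'\wedge\omega'+\re\Omega' .
\end{equation}
Then $d\varphi^\natural=4\psi'$. Moreover $\varphi'$ and $\psi'$ are given by the algebraic formulas \eqref{phi} for the triple $(e^F\eta',\omega',e^{-F}\Omega')$. So $\varphi'$ is a $\Gt$ structure with dual $4$-form $\psi'$ and volume form $e^Fdv'$, where $dv'=\frac16\eta'\wedge\omega'^3$. We write $\varphi_z$ for the $\Gt$ structure attached to $(\eta_z,\Omega_z)$.

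\subsection{Hitchin's functional}

For an exact positive $4$-form $\psi'$ with dual $3$-form $\varphi'$, choose any $\varphi^\natural$ with $d\varphi^\natural=4\psi'$ and put
\[
W(\psi')=\Vol(\psi')-\frac18\int_M\varphi^\natural\wedge\psi' .
\]
This does not depend on the choice of $\varphi^\natural$. By \cite{Hit}, for exact $u$ we have
\begin{equation}\label{dW}
dW_{\psi'}(u)=\frac14\int_M(\varphi'-\varphi^\natural)\wedge u .
\end{equation}
The critical points are the nearly $\Gt$ structures, and at these $W=\frac18\Vol$.

\begin{lemma}\label{lem:W}
For the forms \eqref{offshell} we have
\[
W(\psi')=\frac18\Vol(M,g)-\frac12\int_M(e^F-1)^2dv',\qquad
\varphi'-\varphi^\natural=(e^F-1)\big(\eta'\wedge\omega'-e^{-F}\re\Omega'\big).
\]
\end{lemma}

\begin{proof}
The second formula is immediate. For the first, note that $\varphi^\natural\wedge\psi'=(3+4e^{2F})\,dv'$ and
\[
e^F-\tfrac18(3+4e^{2F})=\tfrac18-\tfrac12(e^F-1)^2 .
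\]
Since $\eta'-\eta$ is basic, Stokes' theorem gives $\int_Mdv'=\Vol(M,g)$.
\end{proof}

For a $4$-form $u$, let $\hat u$ be its image under the linearization at $\psi$ of the map $\psi'\mapsto\varphi'$. If $u=A\cdot\psi$ for an endomorphism $A$ acting as a derivation, then $\hat u=A\cdot\varphi$. Put
\[
\chi=\eta\wedge\omega-\re\Omega .
\]

\begin{lemma}\label{lem:key}
Let $F\in\Lambda$, and let $u$ be an exact $4$-form with $d\hat u-4u=-d(F\chi)$. Then
\[
\frac14\int_MF\chi\wedge u=\frac35\int_MF^2 .
\]
\end{lemma}

\begin{proof}
Put $\ell(w)=\frac14\int_MF\chi\wedge w$ for exact $w$. The Hessian of $W$ at $\psi$ is the symmetric form
\[
Q(u,w)=\frac14\int_M(\hat u-4\beta)\wedge w,\qquad u=d\beta .
\]
The hypothesis says that $\hat u-4\beta+F\chi$ is closed, so $Q(u,\cdot)=-\ell$. If $u_0$ is another solution, then $\ell(u)=-Q(u_0,u)=\ell(u_0)$. It is therefore enough to find one solution.

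Take $\beta_0=\frac15F\eta\wedge\omega$ and $u_0=d\beta_0$, so that $5u_0=dF\wedge\eta\wedge\omega+2F\omega^2$. Let $A_1$ be the derivation that multiplies horizontal covectors by $F$ and multiplies $\eta$ by $-3F$. Let $A_2=\eta\wedge(J\nabla F\ip\,\cdot\,)$. Since $J\nabla F\ip\omega=-dF$, we have $(A_1+A_2)\cdot\psi=5u_0$. Hence
\[
5\hat u_0=(A_1+A_2)\cdot\varphi=F(3\re\Omega-\eta\wedge\omega)-\eta\wedge(\nabla F\ip\im\Omega),
\]
and so
\[
5(\hat u_0-4\beta_0+F\chi)=-2F\re\Omega-\eta\wedge(\nabla F\ip\im\Omega).
\]
The field $\nabla F$ is transversally holomorphic and $\Delta F=16F$. Therefore
\[
d(\nabla F\ip\Omega)=-8F\Omega+4i\eta\wedge(\nabla F\ip\Omega).
\]
It follows that $5(\hat u_0-4\beta_0+F\chi)=\frac14d(\nabla F\ip\re\Omega)$, so $u_0$ is a solution. Finally
\[
\ell(u_0)=\frac1{10}\int_MF^2\,\eta\wedge\omega^3=\frac35\int_MF^2. \qedhere
\]
\end{proof}

\subsection{Nearby structures are Sasaki--Einstein}

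By Proposition \ref{prop:known} (3) we can pull back each $\varphi_z$ so that its metric lies in the slice at $g$. The derivative of $\varphi_z$ at $0$ is $z\mapsto\re z$, which induces a divergence-free variation. So the diffeomorphisms used are the identity to first order in $z$. Let $\varphi_{z,t}$ be the further pull-back by the flow of $\xi$ at time $t$. Its metric $g_z$ does not depend on $t$.

\begin{theorem}\label{thm:main}
Let $\varphi$ have type 2 and suppose that $\cB=0$. The nearly $\Gt$ structures close to $\varphi$ whose metrics lie in the slice are exactly the $\varphi_{z,t}$ with $(z,t)$ small and $F_z=0$. In particular, every nearly $\Gt$ structure sufficiently close to $\varphi$ is Sasaki--Einstein.
\end{theorem}

\begin{proof}
If $F_z=0$ then $\varphi_{z,t}$ is Sasaki--Einstein. For the converse we use a blow-up argument, of the kind used for integrable Einstein deformations in \cite{CT}. Let $\varphi_i\to\varphi$ be nearly $\Gt$ structures with metrics $g_i$ in the slice.

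\smallskip\noindent
\emph{Step 1: choice of comparison structures.} Put $N=\cE(\varphi)\oplus\bR\,\xi\ip\psi$. By Theorem \ref{thm:inf} we have $\cE(\varphi)=\re\cH$, and $\cL_\xi\varphi=4\,\xi\ip\psi$. So the derivative of $(z,t)\mapsto\varphi_{z,t}$ at the origin is an isomorphism onto $N$. By the inverse function theorem there are unique small $(z_i,t_i)\to0$ such that
\[
v_i=\varphi_i-\varphi_{z_i,t_i}\ \text{ is $L^2$-orthogonal to } N .
\]
Let $\tilde\varphi_i,\tilde\psi_i,\tilde g_i,F_i$ be the $3$-form, $4$-form, metric and Ricci potential belonging to $\varphi_{z_i,t_i}$. Put
\[
\varepsilon_i=\|v_i\|_{L^2}+\|F_i\|_{L^2}.
\]
We must show that $\varepsilon_i=0$ for large $i$. Suppose instead that $\varepsilon_i>0$ along a subsequence.

\smallskip\noindent
\emph{Step 2: a limit.} Each $F_i$ is the pull-back of an element of the finite dimensional space $\Lambda$, by diffeomorphisms tending to the identity. So $F_i=O(\varepsilon_i)$ in every $C^k$ norm. We have $d\tilde\psi_i=0$, and Lemma \ref{lem:W} gives $d\tilde\varphi_i-4\tilde\psi_i=O(\varepsilon_i)$. The torsion of a $\Gt$ structure is determined by $d\varphi$ and $d\psi$, and its Ricci tensor is determined by the torsion. Hence, in every $C^k$ norm,
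\[
\nabla^{\tilde g_i}\tilde\varphi_i-\tilde\psi_i=O(\varepsilon_i),\qquad\Ric(\tilde g_i)-6\tilde g_i=O(\varepsilon_i).
\]
For $\varphi_i$ both expressions vanish.

Now subtract. The tensor $h_i=g_i-\tilde g_i$ satisfies $\delta_gh_i=0$ and a linear second order system with right side $O(\varepsilon_i)$. In this gauge the coefficients converge to those of an operator with injective symbol $h\mapsto|\zeta|^2h+(\tr h)\,\zeta\otimes\zeta$. Since $\|h_i\|_{L^2}=O(\varepsilon_i)$, elliptic estimates give $h_i=O(\varepsilon_i)$ in every $C^k$ norm. The first order equation expresses $\nabla v_i$ linearly in terms of $v_i$, up to an error $O(\varepsilon_i)$. So $v_i=O(\varepsilon_i)$ in every $C^k$ norm as well.

Put $u_i=\psi_i-\tilde\psi_i$. After passing to a subsequence, we have smooth convergence
\[
v_i/\varepsilon_i\to v,\qquad u_i/\varepsilon_i\to u,\qquad F_i/\varepsilon_i\to F\in\Lambda .
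\]
Here $\|v\|_{L^2}+\|F\|_{L^2}=1$, the form $u$ is exact, $\hat u=v$ and $v\perp N$. Subtracting the equations for $d\varphi_i$ and $d\tilde\varphi_i$ and using Lemma \ref{lem:W}, we find
\begin{equation}\label{limit}
d\hat u-4u=-d(F\chi).
\end{equation}
If $F=0$, then $v$ solves the linearization of \eqref{ng2} and induces a divergence-free variation of $g$. Then $v\in N$ by Proposition \ref{prop:known} (1), so $v=0$, which is impossible. Hence $F\neq0$.

\smallskip\noindent
\emph{Step 3: the critical value.} By Proposition \ref{prop:known} (2), $W(\psi_i)=\frac18\Vol(M,g)$ for large $i$. So Lemma \ref{lem:W} gives
\[
W(\psi_i)-W(\tilde\psi_i)=\frac{\varepsilon_i^2}2\int_MF^2+o(\varepsilon_i^2).
\]
We can also evaluate this difference by the trapezoid rule along the segment from $\tilde\psi_i$ to $\psi_i$. Since $\psi_i$ is a critical point, \eqref{dW} and Lemma \ref{lem:W} give
\[
W(\psi_i)-W(\tilde\psi_i)=\tfrac12\,dW_{\tilde\psi_i}(u_i)+O(\varepsilon_i^3)=\frac{\varepsilon_i^2}2\cdot\frac14\int_MF\chi\wedge u+o(\varepsilon_i^2).
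\]
By \eqref{limit} and Lemma \ref{lem:key}, comparing the two expressions yields $\int_MF^2=\frac35\int_MF^2$. This contradicts $F\ne0$.
\end{proof}

\begin{corollary}\label{cor:smooth}
In the situation of Theorem \ref{thm:main}, suppose that some subgroup of $\Aut(\varphi)$ acts trivially on $\cH$ and fixes no non-zero element of $\Lambda$. Let $\Gamma\subset\Aut(\varphi)$ be a finite group acting freely. Then $\cE(M/\Gamma)\cong\cH^\Gamma$, and all these infinitesimal deformations integrate. The nearly $\Gt$ structures on $M/\Gamma$ close to $\varphi$, with metrics in the slice, have exactly the metrics $g_z$ for small $z\in\cH^\Gamma$.
\end{corollary}

\begin{proof}
By equivariance $F_z$ is fixed by the subgroup, so $F_z=0$ for all $z$. A nearby structure on $M/\Gamma$ lifts to some $\varphi_{z,t}$. The parameters $(z,t)$ are unique, so they are fixed by $\Gamma$. Conversely, $\varphi_{z,0}$ descends to $M/\Gamma$ if $z\in\cH^\Gamma$.
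\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Circle bundles over $\bP^1\times S$}

Let $S$ be a compact K\"ahler--Einstein orbifold surface with $\Ric=8$ whose local groups act faithfully on $K_S$. Put $Z=\bP^1\times S$, where $\bP^1$ also has $\Ric=8$. The unit circle bundle $M_S$ of $K_Z$ is a smooth Sasaki--Einstein manifold \cite{BG}. On it $\Omega$ is a multiple of the tautological form. The Reeb flow has period $\pi/2$, so all charges lie in $4\bZ$.

\begin{proposition}\label{prop:product}
The manifold $M_S$ has type 2, with $\cB=0$ and $\cH\cong H^1(S,T_S)$.
\end{proposition}

\begin{proof}
A third Killing spinor would give a parallel $(2,0)$-form on the cone. Such a form has charge $2$, which is impossible. The description of $\cH$ follows from the K\"unneth formula.

By Theorem \ref{thm:inf}, an element of $\cB$ has charge $0$. It is thus a form on $Z$ with $\Delta b=8b$. On $\bP^1$ and on $S$, non-constant eigenfunctions have eigenvalue at least $16$, by the Lichnerowicz--Matsushima estimate. Coexact $1$-forms also have eigenvalue at least $16$, by Bochner's formula. In real dimension at most four, the Hodge decomposition and the Hodge star reduce every non-zero eigenvalue on forms to one of these two cases. Eigenvalues on a product add, so $8$ is not an eigenvalue on $Z$.
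\end{proof}

We use two classes of surfaces.

\smallskip\noindent
(a) \emph{Smooth del Pezzo surfaces of degree $d\le4$.} These are K\"ahler--Einstein \cite{Tian}. They have no holomorphic vector fields, and $\dim_\bC H^1(S,T_S)=10-2d$. The manifold $M_S$ is simply connected, because $c_1(Z)$ is primitive.

\smallskip\noindent
(b) \emph{The surfaces}
\[
S_m=\{uv=x^{2m}+y^{2m}\}\subset\bP(m,m,1,1),\qquad m\ge3\text{ odd}.
\]
These are K\"ahler--Einstein by \cite{CS}; see also \cite{LP}. There are two orbifold points, each with group $\bZ_m$. Since $m$ is odd, this group acts faithfully on $K_{S_m}=\cO(-2)$.

Let $R=\bC[x,y]/(x^{2m-1},y^{2m-1})$ be the Jacobian ring. It computes the first cohomology of the tangent sheaf of the punctured affine cone over $S_m$. We have $H^1(\cO(j))=H^2(\cO(j))=0$ for $j\ge-1$. So the Euler sequence gives
\begin{equation}\label{jac}
H^1(S_m,T)\cong R_{2m}\cong\bC^{2m-3},\qquad H^1(S_m,T(-1))\cong R_{2m-1}\cong\bC^{2m-2}.
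\end{equation}
The vector fields on the affine cone are generated by the Euler field and the Koszul fields. Comparing degrees shows that $H^0(S_m,T)$ is spanned by $u\partial_u-v\partial_v$ and that $H^0(S_m,T(-1))=0$.

By the Bando--Mabuchi theorem, the K\"ahler--Einstein metrics on $S_m$ form a line. We choose one that is invariant under complex conjugation and under the exchange of $u$ and $v$. The group $\mathrm O(2)$ acting on $(u,v)$ then acts by isometries, and it acts trivially on $R$.

\smallskip
The hypothesis of Corollary \ref{cor:smooth} holds in both cases. In case (a) we take the group of rotations of $\bP^1$. In case (b) we take its product with $\mathrm O(2)$. In both cases the identity component of the isometry group of $M_S$ acts trivially on $H^1(S,T_S)$, and so it preserves every metric $g_z$.

\begin{theorem}\label{thm:component}
Let $S$ be a smooth del Pezzo surface of degree $d\le4$. Consider the moduli space of nearly $\Gt$ structures on $M_S$ modulo diffeomorphisms. The connected component containing the structure above consists exactly of the structures $M_{S'}$, for $S'$ a smooth del Pezzo surface of degree $d$. Two of them are isomorphic if and only if the surfaces are isomorphic or complex conjugate.
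\end{theorem}

\begin{proof}
Let $U$ be the set of nearly $\Gt$ structures on $M_S$ that are isomorphic to some $M_{S'}$. The Kuranishi family of $\bP^1\times S'$ consists of products $\bP^1\times S'_z$. By uniqueness, their K\"ahler--Einstein metrics are product metrics. So $U$ is open by Theorem \ref{thm:main}.

To see that $U$ is closed, let $\varphi_i\in U$ converge to $\varphi_\infty$. The Reeb fields $\xi_i$ are unit Killing fields, so a subsequence converges smoothly. The pairs $(\eta_i,\Omega_i)$ are determined algebraically by $\varphi_i$ and $\xi_i$. They therefore converge to a Sasaki--Einstein structure inducing $\varphi_\infty$.

All the Reeb flows have period $\pi/2$. Nearby actions of a compact group are conjugate by a diffeomorphism close to the identity \cite{GK}. Hence the limiting circle action is free, and the quotient K\"ahler--Einstein metrics converge smoothly. A subsequence of their parallel splittings converges too. By de Rham's theorem the limiting quotient is $\bP^1\times S_\infty$, where $S_\infty$ is a del Pezzo surface of degree $d$. The form $\Omega_\infty$ identifies the manifold with $M_{S_\infty}$. So $\varphi_\infty\in U$.

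Smooth del Pezzo surfaces of degree $d$ form a connected family. Their K\"ahler--Einstein metrics vary continuously in it. So the image of $U$ in the moduli space is connected and contains every $M_{S'}$. Finally, $\varphi$ determines $\pm\xi$, and hence determines $Z$ up to conjugation. Conjugate surfaces give the same $\varphi$, because \eqref{phi} is unchanged by $(\eta,\Omega)\mapsto(-\eta,\bar\Omega)$.
\end{proof}

\begin{theorem}\label{thm:type1}
Let $n\in\{2,4,6,8\}$, or let $n$ be a positive integer with $n\equiv3\pmod4$. There is a closed nearly $\Gt$ manifold of type 1 with $\dim\cE=n$ all of whose infinitesimal deformations integrate. The nearly $\Gt$ metrics near it in the Ebin slice form a smooth $n$-manifold, and each is isometric to only finitely many others.
\end{theorem}

\begin{proof}
If $n=10-2d$, let $S$ be the blow-up of $\bP^2$ in $9-d$ general real points. If $n=2m-3$, let $S=S_m$. In both cases complex conjugation is an isometry of $S$. Its product with the antipodal map of $\bP^1$ is an antiholomorphic isometric involution of $Z$ without fixed points.

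This involution lifts naturally to a free involution $\sigma$ of $M_S$, with $\sigma^*\eta=-\eta$ and $\sigma^*\Omega=\bar\Omega$. By \eqref{phi}, $\sigma$ preserves $\varphi$. It reverses $\xi$, so $\cK=0$ on $M_S/\sigma$. The quotient therefore has type 1.

The involution acts antilinearly on $\cH$, so $\dim_\bR\cH^\sigma=\dim_\bC\cH=n$. Now apply Corollary \ref{cor:smooth}. The identity component of the isometry group preserves each $g_z$. So the last claim follows from Proposition \ref{prop:known} (3).
\end{proof}

\subsection{Homogeneous structures of type 2}

The simply connected homogeneous manifolds of type 2 are $M^{1,1,1}$, $Q^{1,1,1}$ and $V_{5,2}$ \cite{FKMS}.

\begin{proposition}
The nearly $\Gt$ structures on these three manifolds have $\cE=0$ and are rigid.
\end{proposition}

\begin{proof}
The quotients $Z$ are $\bP^1\times\bP^2$, $(\bP^1)^3$ and the quadric $Q^3$. They are Hermitian symmetric, so $\cH=0$ by Bott's theorem. By Theorems \ref{thm:inf} and \ref{thm:main} it remains to show that $\cB=0$. The first case is covered by Proposition \ref{prop:product}.

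On a Hermitian symmetric space, the Weitzenb\"ock formula for $(1,1)$-forms of charge $q$ reads $\Delta_H=\mathrm{Cas}-c_q$. Here the Casimir operator equals $16$ on the adjoint representation, and $c_q$ is the squared norm of the weight of the line bundle of charge $q$.

For $(\bP^1)^3$ the charges are even. Charge $0$ is excluded as in Proposition \ref{prop:product}. For $q=\pm2$ we have $c_q=6$. Each factor $\SU(2)$ acts with half-integer spin, so $\mathrm{Cas}\ge18$ and $\Delta_H+q^2\ge16$.

For $Q^3$ we have $q=\frac43k$ with $|k|\le1$, and $c_q=\frac83k^2$. There is no $\mathrm{SO}(5)$-invariant primitive $(1,1)$-form. Every non-trivial representation of $\mathrm{SO}(5)$ has $\mathrm{Cas}\ge\frac{32}3$. So $\Delta_H+q^2\ge\frac{32}3-\frac89>8$.
\end{proof}

\subsection{Losing Killing spinors}

The space $\cB$ need not vanish. Let $\widetilde M_m$ be the double cover of $M_{S_m}$ defined by the square root $\cO(-1,-1)$ of $K_Z$. It is simply connected, being a circle quotient of the product of $S^3$ with the simply connected link of $uv=x^{2m}+y^{2m}$.

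\begin{proposition}\label{prop:B}
The manifold $\widetilde M_m$ has type 2 and $\dim\cB=8(m-1)$.
\end{proposition}

\begin{proof}
On $S_m$ we have $\Omega^1(1)\cong T(-1)$. A parallel $(2,0)$-form on the cone would give a non-zero section of $\Omega^1_Z(1,1)$, by contraction with the Euler field. There is no such section, because $H^0(\bP^1,\Omega^1(1))=0$ and $H^0(S_m,T(-1))=0$. So the type is 2.

The charges are even, and charge $0$ contributes nothing to $\cB$ by Proposition \ref{prop:product}. By \eqref{charge}, the elements of $\cB\otimes\bC$ of charge $2$ are $\db$-harmonic. They therefore lie in
\[
H^1(Z,\Omega^1_Z(1,1))=H^0(\bP^1,\cO(1))\otimes H^1(S_m,T(-1)).
\]
This space has complex dimension $4(m-1)$ by \eqref{jac}.

Conversely, the harmonic forms in this space are sums of products $s\otimes\beta$. Here $s$ is holomorphic, and $\beta$ is a harmonic $\cO(1)$-valued $(1,1)$-form on $S_m$. In the middle degree on $S_m$ we have $\Delta_\partial=\Delta_{\db}$, so $\beta$ is closed and coclosed. Its trace is then a parallel section of a line bundle with non-zero curvature, and hence vanishes. So $s\otimes\beta$ is primitive and coclosed. By \eqref{BKN} it satisfies $\Delta_H=4=8-q^2$, so it lies in $\cB\otimes\bC$. The forms of charge $-2$ are the conjugates of these.
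\end{proof}

\begin{remark}
A curve of nearly $\Gt$ structures on $\widetilde M_m$ whose tangent has a non-zero component in $\cB$ would contain structures whose cones have holonomy $\Spin(7)$. We do not know whether such a curve exists.
\end{remark}

Our last example shows that the nearly $\Gt$ condition is not open among Einstein metrics. We use the following result of van Coevering \cite{vC}; see also \cite{vCT}. Let $(M,g_0)$ be a simply connected toric $3$-Sasakian $7$-manifold with $b_2\ge2$; these exist by \cite{BGMR}. Let $T^3$ be generated by the $2$-torus of automorphisms and one Reeb field. Then there is a curve $g_t$ of $T^3$-invariant Sasaki--Einstein metrics through $g_0$ which have exactly two Killing spinors for $t\ne0$.

\begin{proposition}
There is a closed nearly $\Gt$ manifold of type 1 whose metric is a limit of Einstein metrics with no Killing spinors.
\end{proposition}

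\begin{proof}
The torus $T^3$ fixes one Killing spinor of $g_0$. It rotates the plane of the other two by a non-trivial character. The kernel of this character and the finitely many isotropy groups are proper closed subgroups of $T^3$. For a large prime $p$, each of them contains at most $p^2$ of the $p^3$ elements of order dividing $p$. So some element of order $p$ lies in none of them. It generates a group $\Gamma$ that acts freely.

The quotient $M/\Gamma$ has a unique spin structure, and $(M/\Gamma,g_0)$ has type 1. By continuity, for small $t\neq0$ the group $\Gamma$ rotates the plane of Killing spinors of $g_t$ non-trivially. So none of them descends to $M/\Gamma$.
\end{proof}

\end{document}
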